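\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\hat f(\lambda)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}

\begin{document}
\title{A Sharp Sparsity Threshold for Inferring Rankings\\ from Partial Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact recovery of a sparse non-negative function on the permutations of $n$ elements from its $D_\lambda\times D_\lambda$ matrix of marginals of type $\lambda$. Jagabathula and Shah showed that $\ell_0$ optimization recovers a random function with sparsity of order $D_\lambda\log D_\lambda$ from low-order marginals, and with sparsity a power of $D_\lambda$ below one in general. Let $R_\lambda$ be the rank of the measurement map. We prove that, for every $\lambda$, recovery succeeds with high probability up to sparsity $\min\{(1-\eps)R_\lambda,(n!)^{1-\eps}\}$. When $R_\lambda=o(n!)$, every method fails at sparsity $(1+\eps)R_\lambda$. For first-order marginals, the guarantee rises from $n\log n$ to $n^2-O(n\log n)$. For $\lambda=(n-m,m)$ with $m$ fixed, the threshold is $(1+o(1))D_\lambda^2$. We also give an algorithm that reaches sparsity $D_\lambda^{2-\delta}$ in polynomial time for marginals of fixed or slowly growing order.
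\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} about rankings seldom arrive as complete lists. A poll may report only how often each candidate was placed in each position. A tracking system may store only a few Fourier coefficients of its belief about which object is where. In both cases an unknown non-negative function $f$ on the symmetric group $S_n$ is seen through its marginals \cite{Dia}. Since $f$ has $n!$ values, recovering it requires an assumption, and a natural one is that few rankings occur. The question is how many rankings a given kind of marginal can determine.

Jagabathula and Shah \cite{JS} posed this question for randomly generated $f$. They showed, for example, that first-order marginals determine up to $(1-\eps)n\log n$ rankings. Their argument needs each ranking to have a \emph{unique witness}: an entry of the data to which no other ranking contributes. First-order marginals, however, have about $n^2$ degrees of freedom, and a similar gap is present at higher orders.

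We show that the number of degrees of freedom is the true threshold. When the values of $f$ are generic, the data determine the linear span of the matrices that represent its support. Recovery is then possible if these matrices are independent and their span contains the matrix of no other permutation. We prove that this remains so until the span fills almost the whole space.

\subsection{Related Work}

The best guarantees we know for this model are those of \cite{JS}; they are listed in Section~\ref{sec:main}. The witness method was carried over to choice models in \cite{FJS}. Worst-case mixtures of $K$ rankings can be learned from marginals whose order grows like $\log K$ \cite{DOS,MW}.

The closest recent result is due to Jiang \cite{Jiang}: with high probability, $(n-1)^2+1$ random permutation matrices are linearly independent. That result concerns first-order marginals, and independence alone does not make the sparsest solution unique \cite{JS}. We use it only for the error term in Theorem~\ref{thm:first}. Odlyzko \cite{Odl} studied when the span of random $\pm1$ vectors contains a further such vector. Abbe, Shpilka and Wigderson \cite{ASW} proved independence up to almost full rank for evaluations of low-degree monomials on the cube. Uniqueness for random supports with generic coefficients was studied by Cand\`es and Romberg \cite{CR} and by Tropp \cite{TrA}. Their results need nearly orthogonal columns, whereas two permutation matrices can have correlation $1-2/n$.

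Several of our tools have precedents. Tracking a potential through random rank-one updates is in the spirit of \cite{SV}. Removing dependencies by random thinning follows the passage from bit to block erasure thresholds in \cite{PSZ}; see also \cite{TZ}. Our use of lattice reduction follows \cite{LO,Fr,GZ}, and guessing a few elements of a hidden set is familiar from \cite{AKS}.

\subsection{Our Contributions}

The main result, Theorem~\ref{thm:main}, together with a converse in the same random model, locates the recovery threshold up to a factor $1+o(1)$ whenever $R_\lambda\le(n!)^{1-\eps}$. For the remaining partitions it gives the correct exponent. The converse in \cite{JS} holds for a different, discrete model, and closing that gap was left open there.

The main new tool is Lemma~\ref{lem:iso}. It bounds the rank deficiency of independent isotropic vectors, almost up to the dimension, by a single moment of their inner product. We also give a recovery algorithm that needs no witnesses. For low-order marginals it runs in polynomial time at nearly the square of the previously known sparsity.

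\subsection{Organization}

Section~\ref{sec:model} sets up the problem, Section~\ref{sec:main} states the results, and Section~\ref{sec:alg} describes the algorithm. Sections~\ref{sec:p0} to~\ref{sec:pconv} contain the proofs, and Section~\ref{sec:conc} concludes.

\section{Problem Statement}\label{sec:model}

\subsection{Notations}

Let $N=n!$, let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of $n$ with $r\ge2$, and put $m=n-\lambda_1$. A \emph{tabloid} is an ordered division of $\{1,\dots,n\}$ into blocks of sizes $\lambda_1,\dots,\lambda_r$. There are $D=D_\lambda=n!/\prod_i\lambda_i!$ tabloids. The action of $\sigma\in S_n$ on them is a $D\times D$ permutation matrix $M(\sigma)=M^\lambda(\sigma)$. For $\lambda=(n-1,1)$ this is the usual permutation matrix, which we denote by $P(\sigma)$. For $T\subseteq S_n$, put
\[
V(T)=\spn\{M(\sigma):\sigma\in T\},\qquad \nu(T)=|T|-\dim V(T).
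\]
We call $T$ \emph{independent} if $\nu(T)=0$.

Logarithms are natural, and $\|\cdot\|$ is the Euclidean or spectral norm. ``With high probability'' (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$, along any sequence of partitions and sparsities that meets the stated hypotheses. We assume throughout that $n$ is large.

\subsection{Partial Information and Its Rank}

The $\lambda$-partial information of $f$ is $\fh=\sum_\sigma f(\sigma)M(\sigma)$. For a partition $\mu$ of $n$, let $\rho_\mu$ be the corresponding irreducible representation in real orthogonal form, with dimension $d_\mu$ and character $\chi_\mu$. By Young's rule \cite{Dia}, $\rho_\mu$ occurs in $M^\lambda$ exactly when $\mu\trianglerighteq\lambda$, that is, when $\mu_1+\dots+\mu_i\ge\lambda_1+\dots+\lambda_i$ for all $i$. Hence the map $f\mapsto\fh$ has rank
\[
R=R_\lambda=\dim V(S_n)=\sum_{\mu\trianglerighteq\lambda}d_\mu^2 .
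\]
The constituents $(n)$ and $(n-1,1)$ of $P$ always occur, so $R\ge(n-1)^2+1$. Since $S_n$ is transitive on tabloids, we also have $D\le R\le D^2$.

\subsection{Problem Formulation}

As in \cite{JS}, we seek $f$ as the solution of
\begin{equation}\label{eq:l0}
\text{minimize } |\supp g| \quad\text{over } g:S_n\to\RR_+ \quad\text{subject to } \hat g(\lambda)=\fh .
\end{equation}

\begin{definition}[Random Model \cite{JS}]\label{def:model}
Fix $0<a<b$. Draw $\sigma_1,\dots,\sigma_K$ uniformly from $S_n$ and $p_1,\dots,p_K$ uniformly from $[a,b]$, all independently. Set $f(\sigma)=\sum_{k:\sigma_k=\sigma}p_k$.
\end{definition}

The convention for repeated draws is immaterial. We use only that, given the $\sigma_k$, the nonzero values of $f$ are independent with densities at most $1/(b-a)$.

\emph{Question One.} What can replace the unique witness as a condition for \eqref{eq:l0} to return $f$?

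\emph{Question Two.} Up to what sparsity does a random $f$ satisfy that condition?

\emph{Question Three.} Can $f$ be found efficiently without witnesses?

\emph{Question Four.} In the same model, at what sparsity does every method fail?

\section{Main Results}\label{sec:main}

\emph{Answer One.} Call $S\subseteq S_n$ \emph{rigid} if it is independent and $M(\tau)\notin V(S)$ for all $\tau\notin S$. Subsets of a rigid set are rigid.

\begin{condition}\label{cond}
The support of $f$ is rigid, and the nonzero values of $f$ are linearly independent over $\mathbb{Q}$.
\end{condition}

The second requirement holds almost surely in the random model. The first is implied by the existence of unique witnesses. Indeed, witnesses give independence, and in an identity $M(\tau)=\sum_kc_kM(\sigma_k)$ they force $c_k\in\{0,1\}$, while summing all entries gives $\sum_kc_k=1$.

\begin{theorem}\label{thm:zero}
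If $f$ satisfies Condition~\ref{cond}, then it is the only solution of \eqref{eq:l0}. This remains true if $g$ may take negative values.
\end{theorem}

\emph{Answer Two.} We begin with first-order marginals, where the estimate is most precise.

\emph{Case 1}: $\lambda=(n-1,1)$. Here $R=(n-1)^2+1$.

\begin{theorem}\label{thm:first}
There is an absolute constant $C$ such that, for $\lambda=(n-1,1)$ and $K\le n^2-Cn\log n$, a random $f$ satisfies Condition~\ref{cond} w.h.p.
\end{theorem}

\emph{Case 2}: Any $\lambda$. The following is our main result.

\begin{theorem}\label{thm:main}
Fix $0<\eps<1$. For any $\lambda$, if
\[
K\le\min\{(1-\eps)R_\lambda,\ (n!)^{1-\eps}\},
\]
then w.h.p.\ a random $f$ satisfies Condition~\ref{cond} and is therefore the only solution of \eqref{eq:l0}.
\end{theorem}

The table compares this with the four cases treated in \cite{JS}, omitting factors $1-\eps$.
\begin{center}
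\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
$\lambda$ & Sparsity in \cite{JS} & Theorem~\ref{thm:main}\\
\hline
$(n-1,1)$ & $n\log n$ & $n^2$\\
$(n-m,m)$, $m$ fixed & $n^m\log n/m!$ & $n^{2m}/(m!)^2$\\
$m\le n^{2/9-\delta}$ & $D\log\log D$ & $R\ge D^{14/9-o(1)}$\\
general & $O(D^{\gamma})$, $\gamma=\gamma(\lambda)<1$ & $\min\{R,(n!)^{1-\eps}\}$\\
\hline
\end{tabular}
\end{center}
The second row uses $d_{(n-i,i)}=\binom ni-\binom n{i-1}$, and the third uses \eqref{eq:dim} below. As a further example, for $\lambda=(n/2,n/2)$ the bound of \cite{JS} is $O(D^{2/3})$, whereas $R$ is the $n$th Catalan number, of order $D^2/\sqrt n$.

The term $(n!)^{1-\eps}$ is inactive if $r\le n^{1/2-\eps}$, since $R\le D^2\le r^{2n}$. It is also inactive if $\lambda_1\ge2\eps n$: each entry of $M(\sigma)$ depends on only $m$ values of $\sigma$, so $R\le\binom nm^2m!$.

\emph{Answer Three.} The span-fit algorithm of Section~\ref{sec:alg} reads $O(D^6)$ binary digits of each entry of $\fh$ to find the support of $f$. The values then follow from a linear system of full column rank.

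\begin{theorem}\label{thm:alg}
(a) Under the hypothesis of Theorem~\ref{thm:main}, the exhaustive form of the span-fit algorithm recovers a random $f$ w.h.p.\ in time $n!\,D^{O(1)}$.

(b) Fix $0<\delta\le1/2$. If $m\le n^{\delta/100}$ and $K\le D^{2-\delta}$, the span-fit algorithm recovers a random $f$ w.h.p.\ in time $D^{O(1/\delta)}$.
\end{theorem}

Since $D\ge2^m$, the time in (a) is quasi-polynomial in $D$ when $m>n^{\delta/100}$. Thus, for every $\lambda$, sparsity $R^{1-\delta}$ can be recovered in quasi-polynomial time.

\emph{Answer Four.} The rank cannot be exceeded.

\begin{theorem}\label{thm:conv}
In the random model, any measurable, possibly randomized, estimator based on $\fh$ returns $f$ with probability at most $\Pr(|\supp f|\le R)$. This is $o(1)$ if $R=o(n!)$ and $K\ge(1+\eps)R$ for a fixed $\eps>0$. It is also $o(1)$ if $R=o(\sqrt{n!})$ and $K>R$.
\end{theorem}

\section{Span-fit algorithm}\label{sec:alg}

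\emph{Setup.} We regard $D\times D$ matrices as vectors of length $L=D^2$ and call their coordinates \emph{positions}. Let $y=\fh$, $W=2^{L^3}$ and $\Gamma=2^LL^{L+2}$. Let $\tilde y$ be an integer vector with $\|\tilde y-Wy\|_\infty\le1$, and let $j$ be the least even integer with $j\ge100/\delta$.

\emph{Description.} The algorithm first finds $V(\supp f)$ and then lists the permutations in it.
\begin{enumerate}
\item Compute an LLL-reduced basis \cite{LLL} of the lattice $\{(z,\ip z{\tilde y}):z\in\mathbb{Z}^L\}$. Collect the parts $z$ of the basis vectors of length at most $\Gamma$. Let $\Pi$ be the orthogonal projection onto their orthogonal complement.
\item For each $j$-tuple of positions $(e_1,\dots,e_j)$, define $X\in\{0,1\}^L$ by setting $X_e=1$ exactly when $D\,\Pi_{ee_i}>1/2$ for more than half of the indices $i$. If $X=M(\tau)$ for some $\tau$, make $\tau$ a candidate. In the \emph{exhaustive form}, make every permutation a candidate instead.
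\item Output as the support the candidates with $\Pi M(\tau)=M(\tau)$, and solve $\hat g(\lambda)=y$ on this support.
\end{enumerate}

\emph{Complexity of the algorithm.} Step 1 takes time $D^{O(1)}$, as does the work for each tuple or candidate. In particular, $\tau$ can be read off $X$ and then verified: $\tau(i)$ is the only element outside the first block in the images of all tabloids that have $i$ outside the first block. There are $D^{2j}$ tuples, which gives the running times in Theorem~\ref{thm:alg}.

\section{Proof of Theorem \ref{thm:zero}}\label{sec:p0}

Let $S=\supp f$. Suppose $g$ is real valued, $\hat g(\lambda)=\fh$, and $T=\supp g$ has $|T|\le|S|$. The space $V(T)^\perp$ is spanned by integer matrices. Each such matrix $Z$ satisfies
\[
0=\ip Z{\fh}=\sum_{\sigma\in S}f(\sigma)\ip Z{M(\sigma)} .
\]
By rational independence, all the integers $\ip Z{M(\sigma)}$ vanish. Hence $V(S)\subseteq V(T)$. Since $\dim V(S)=|S|\ge|T|$, the two spaces are equal. Rigidity gives $T\subseteq S$, and independence of $S$ gives $g=f$.

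\section{Proof of Theorem \ref{thm:first}: $\lambda=(n-1,1)$}

We first show that no permutation is a short combination of the sampled ones. Deleting a few samples at random then destroys all the long combinations. The first step is a reduction modulo $2$ and works for every $\lambda$.

Call a set $I$ of at least two indices \emph{bad} if every column of $\sum_{k\in I}P(\sigma_k)$ has at most one odd entry.

\begin{lemma}\label{lem:parity}
(a) A fixed set of $s\ge2$ indices is bad with probability at most $\exp(-c_1n\min\{s,n\})$, where $c_1>0$ is absolute.

(b) Suppose no set of at most $s$ indices is bad. Then, for any $\lambda$, the set $T\cup\{\tau\}$ is independent for all $\tau\in S_n$ and all $T\subseteq\{\sigma_1,\dots,\sigma_K\}$ with $|T|\le s$.
\end{lemma}

\begin{proof}
(a) Put $t=\min\{s,\lfloor n/1000\rfloor\}\ge2$ and reveal the columns $i\le n/2$ in order. Given the earlier columns, the values $\sigma_k(i)$, $k\in I$, are independent, and each is uniform on at least $n/2$ possibilities. Reveal all but $t$ of them. If column $i$ now has more than $t+1$ odd entries, it cannot end with at most one.

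Otherwise it has at most $3t$ odd entries while the last $t$ values are revealed. Each value changes this number by one, and lowers it with conditional probability at most $6t/n$. To end with at most one odd entry, at least $\lceil(t-1)/2\rceil\ge t/3$ values must lower it. This has probability at most $2^t(6t/n)^{t/3}\le e^{-t}$. Multiplying over the $\lfloor n/2\rfloor$ columns proves (a).

(b) A dependent set $T\cup\{\tau\}$ carries a relation with coprime integer coefficients. The matrices $P(\sigma)$ satisfy the same relation, because the constituents of $P$ occur in $M$. Let $U\neq\emptyset$ consist of the permutations with odd coefficient. Then $\sum_{\sigma\in U}P(\sigma)\equiv0\pmod 2$, which forces $|U|\ge3$. The sum over $U\setminus\{\tau\}$ is congruent to $0$ or $P(\tau)$, so it yields a bad set of at most $s$ indices.
\end{proof}

Now let $\lambda=(n-1,1)$ and draw $R=(n-1)^2+1$ permutations. By \cite[Theorem 1.1]{Jiang}, their matrices form a basis of $V(S_n)$ w.h.p. Choose $c_2>0$ so small that $\sum_{s\le c_2n^2}\binom{n^2}s\le e^{c_1n^2/2}$. A bad set of size at most $c_2n^2$ exists with probability at most
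\[
\sum_{s=2}^nn^{2s}e^{-c_1ns}+e^{-c_1n^2/2}=o(1).
\]
So w.h.p., for every $\tau$ outside the sample, the unique expansion of $P(\tau)$ in this basis has more than $c_2n^2$ terms.

Delete a uniformly random set of $\ell=\lceil c_2^{-1}n\log n\rceil$ indices. Such a $P(\tau)$ stays in the span only if none of its terms is deleted, which has probability at most $(1-c_2)^\ell\le n^{-n}$. The deleted matrices leave the span by independence. Since $n!\,n^{-n}\to0$, the remaining permutations form a rigid set w.h.p. They are $R-\ell$ independent uniform draws, and the theorem follows.

\section{Proof of Theorem \ref{thm:main}: General $\lambda$}

We first bound the expected number of linear relations among the samples. We then show that relations must involve many permutations, and remove them by thinning.

\subsection{A rank estimate for isotropic vectors}

\begin{lemma}\label{lem:iso}
Let $u_1,u_2,\dots$ be i.i.d., finitely supported unit vectors in $\RR^R$ with $\E\,u_1u_1^{\top}=I/R$. Let $0<\eps<1$, let $q\ge2$ be even, and let $K\le(1-\eps)R$. Then
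\[
\E\big[K-\dim\spn(u_1,\dots,u_K)\big]\le C\,K^2\,\E\ip{u_1}{u_2}^{q+2},
\]
where $C$ depends only on $\eps$ and $q$.
\end{lemma}

\begin{proof}
We examine the vectors in order. Let $Q$ be the projection onto the orthogonal complement of those accepted so far. We accept the next vector $z$ if $\ip z{Qz}\ge\eps/2$, and reject it otherwise. Accepted vectors are linearly independent, so it suffices to bound the expected number of rejections.

Condition on the past, and let $x,y$ be further independent copies of $z$. Put
\[
\psi_{xy}=\ip x{Qy},\quad s=\frac{\tr Q}R\ge\eps,\quad \Delta_x=\psi_{xx}-s,\quad U=\E\Delta_x^q,\quad F=\E\psi_{xy}^{q+2}.
\]
We have $|\psi_{xy}|\le1$ and $|\Delta_x|\le1$. Isotropy gives $\E\psi_{xx}=s$ and
\begin{equation}\label{eq:rep}
\E_z\,\psi_{xz}\psi_{zy}=\psi_{xy}/R,\qquad\text{in particular}\quad \E_z\,\psi_{xz}^2\le1/R .
\end{equation}
Rejection implies $|\Delta_z|\ge\eps/2$, so it has probability at most $(2/\eps)^qU$.

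Let $c_z=1/\psi_{zz}$ if $z$ is accepted and $c_z=0$ otherwise. In both cases
\[
0\le c_z\le2/\eps,\qquad c_z=1/s+w_z\quad\text{with}\quad|w_z|\le2\eps^{-2}|\Delta_z| .
\]
The next projection is $Q'=Q-c_zQzz^{\top}Q$, and primes will denote the updated quantities. We use the inequality, valid for even $k\ge2$ and real $A,B$,
\begin{equation}\label{eq:taylor}
(A-B)^k\le A^k-kA^{k-1}B+C_k(A^{k-2}B^2+B^k),
\end{equation}
together with $|A|^i|B|^{k-i}\le A^k+B^k$ for $0\le i\le k$.

\emph{Change in $U$.} We have $\Delta'_x=\Delta_x-\xi$ with $\xi=c_z(\psi_{xz}^2-\E_y\psi_{yz}^2)$. By \eqref{eq:rep},
\[
\E_z\xi=\frac{\Delta_x}{sR}+\E_z\big[w_z(\psi_{xz}^2-\E_y\psi_{yz}^2)\big].
\]
Therefore
\[
|\E\Delta_x^{q-1}\xi|\le\frac{CU}R+C\,\E\big[(\Delta_x^q+\Delta_z^q)(\psi_{xz}^2+\psi_{yz}^2)\big]\le\frac{CU}R .
\]
By Jensen's inequality,
\begin{align*}
\E[\Delta_x^{q-2}\xi^2+\xi^q]
&\le C\sum_{v\in\{x,y\}}\E[\Delta_x^{q-2}\psi_{vz}^4+\psi_{vz}^{2q}]\\
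&\le C\sum_{v\in\{x,y\}}\E[\Delta_x^q\psi_{vz}^2+\psi_{vz}^{q+2}]\le C(U/R+F).
\end{align*}
Thus \eqref{eq:taylor} gives
\begin{equation}\label{eq:U}
\E_zU'\le U+C(U/R+F).
\end{equation}

\emph{Change in $F$.} We have $\psi'_{xy}=\psi_{xy}-\zeta$ with $\zeta=c_z\psi_{xz}\psi_{zy}$, and
\[
\E_z\zeta=\frac1R\Big(\frac{\psi_{xy}}s+\ip{v_x}y\Big),\qquad v_x=R\,\E_z[w_z\psi_{xz}Qz].
\]
Pairing $v_x$ with a unit vector and applying Cauchy--Schwarz and isotropy gives $\|v_x\|^2\le\E_z[w_z^2R\psi_{xz}^2]$. The weight $R\psi_{xz}^2$ has mean at most one in each variable. By Jensen's inequality,
\[
\E\|v_x\|^{q+2}\le\E[w_z^{q+2}R\psi_{xz}^2]\le CU .
\]
Also $\E_y\ip{v_x}y^{q+2}\le\|v_x\|^q\,\E_y\ip{v_x}y^2=\|v_x\|^{q+2}/R$. Hence
\[
|\E\psi_{xy}^{q+1}\zeta|\le\frac CR\big(F+\E\ip{v_x}y^{q+2}\big)\le\frac CR\Big(F+\frac UR\Big).
\]
For the remaining terms, \eqref{eq:rep} gives
\[
\E[\psi_{xy}^q\zeta^2+\zeta^{q+2}]\le C\,\E\big[(\psi_{xy}^{q+2}+\psi_{xz}^{q+2})\psi_{zy}^2\big]\le CF/R .
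\]
Thus \eqref{eq:taylor} gives
\begin{equation}\label{eq:F}
\E_zF'\le F+C(F/R+U/R^2).
\end{equation}

Put $\Phi=U+KF$. Since $K\le R$, \eqref{eq:U} and \eqref{eq:F} imply $\E_z\Phi'\le(1+C/K)\Phi$. Initially $Q=I$ and $U=0$. So at each of the $K$ steps, $\E\Phi\le e^CK\,\E\ip{u_1}{u_2}^{q+2}$. Summing the rejection probabilities proves the lemma.
\end{proof}

\subsection{Character preliminaries}

Define $u_\sigma=\bigoplus_{\mu\trianglerighteq\lambda}\sqrt{d_\mu/R}\,\rho_\mu(\sigma)\in\RR^R$. These unit vectors satisfy exactly the same linear relations as the matrices $M(\sigma)$. For uniform $\sigma$, Schur orthogonality gives $\E\,u_\sigma u_\sigma^{\top}=I/R$. Moreover,
\[
\ip{u_\sigma}{u_\tau}=\phi(\sigma^{-1}\tau),\qquad \phi=\frac1R\sum_{\mu\trianglerighteq\lambda}d_\mu\chi_\mu,\qquad \E\phi^2=\frac1R,
\]
where expectations of functions on $S_n$ are uniform averages.

Let $\fix(\pi)$ count the fixed points of $\pi$, and put $|\pi|=n-\fix(\pi)$. We use two published estimates, both valid for large $n$. The first is a consequence of a theorem of M\"uller and Schlage-Puchta \cite[Theorem 1]{MSP}: for all $\mu$ and $\pi$,
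\begin{equation}\label{eq:msp}
|\chi_\mu(\pi)|\le d_\mu^{\,1-\kappa(\pi)},\qquad
\kappa(\pi)=\frac{\log\big(n/\max\{1,\fix(\pi)\}\big)}{32\log n}\ge\frac{|\pi|}{32\,n\log n}.
\end{equation}
The second, due to Liebeck and Shalev \cite{LS}, is $\sum_{\mu}1/d_\mu=2+O(1/n)\le3$, the sum being over all partitions of $n$. H\"older's inequality then gives $\sum_{\mu\trianglerighteq\lambda}d_\mu^{2-\kappa}\le R^{1-\kappa/3}3^{\kappa/3}$, and therefore
\begin{equation}\label{eq:phi}
|\phi(\pi)|\le R^{-\kappa(\pi)/4}.
\end{equation}
For very large $R$ we need one more bound, which is proved in the Appendix. Let $\phi_*=\max_{\pi\ne\mathrm{id}}|\phi(\pi)|$.

\begin{lemma}\label{lem:aux}
Fix $0<\beta<1$. If $R\ge N^{1-\beta-o(1)}$, then $\phi_*\le\beta^2+o(1)$.
\end{lemma}

\subsection{Reduction by thinning}

Put $K=\lfloor\min\{(1-\eps)R,N^{1-\eps}\}\rfloor$ and $\alpha=(1-\eps)K/N$. Let $S$ contain each permutation independently with probability $\alpha$. Both $S$ and $\{\sigma_1,\dots,\sigma_K\}$ are uniform given their sizes. Since $K\to\infty$ and $K=o(N)$, these sizes are $(1-\eps+o(1))K$ and $(1-o(1))K$ in probability. We may therefore couple the two sets so that $S\subseteq\{\sigma_1,\dots,\sigma_K\}$ w.h.p.

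In the next two subsections we show that w.h.p.\ $S$ has the following properties.
\begin{itemize}
\item[P1.] $\nu(T)\le|T|/n^2$ for all $T\subseteq S$.
\item[P2.] $T\cup\{\tau\}$ is independent for all $\tau\in S_n$ and all $T\subseteq S$ with $|T|\le n^{5/4}$.
\end{itemize}

These properties imply the theorem, as follows. Fix such an $S$. Let $S^t$ keep each element independently with probability $t$, and put $G(t)=\E\,\nu(S^t)$. Differentiating in each inclusion probability gives
\[
tG'(t)=\E\,\big|\{\sigma\in S^t:\nu(S^t\setminus\{\sigma\})<\nu(S^t)\}\big| .
\]
The set on the right is the union of the supports of all relations in $S^t$, so it has the same value of $\nu$ as $S^t$. By P1, its size is at least $n^2\nu(S^t)$. Hence $tG'(t)\ge n^2G(t)$, and $G(1-\eps)\le(1-\eps)^{n^2}N=o(1)$. Thus $S'=S^{1-\eps}$ is independent w.h.p.

Thin $S'$ once more, keeping each element with probability $1-\eps$, to obtain $S''$. If $\tau\notin S'$ and $M(\tau)\in V(S')$, then by P2 the unique expansion of $M(\tau)$ has more than $n^{5/4}$ terms. Some such $M(\tau)$ remains in $V(S'')$ with probability at most $N(1-\eps)^{n^{5/4}}=o(1)$. Elements of $S'\setminus S''$ leave the span by independence. So $S''$ is rigid w.h.p.

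By the same coupling as above, $S''$ contains $\lfloor(1-\eps)^4K\rfloor$ independent uniform draws w.h.p. Running the argument with $\eps/6$ in place of $\eps$ gives Theorem~\ref{thm:main}.

\subsection{Proof of P1 and P2 when $R\le e^{\sqrt n}$}

If $\fix(\pi)\le n^{3/4}$, then \eqref{eq:phi} gives $|\phi(\pi)|\le R^{-1/512}$. The other permutations have total probability at most $1/\lceil n^{3/4}\rceil!\le R^{-3}$. So $\E\phi^{q+2}\le2R^{-3}$ for $q=1536$. By Lemma~\ref{lem:iso}, the set $\{\sigma_1,\dots,\sigma_K\}$ is independent with probability $1-O(1/R)$. This gives P1.

For $s\le n^{5/4}$ we have $n\min\{s,n\}\ge sn^{3/4}$. By Lemma~\ref{lem:parity}(a), a bad set of at most $n^{5/4}$ indices exists with probability at most $\sum_{s\ge2}\exp(s\sqrt n-c_1sn^{3/4})=o(1)$. Lemma~\ref{lem:parity}(b) gives P2.

\subsection{Proof of P1 and P2 when $R>e^{\sqrt n}$}

The sample may now contain strongly correlated pairs, and we treat these separately. Call $\pi$ \emph{near} if $|\pi|\le n/\log n$, and \emph{far} otherwise. A pair $(\sigma,\tau)$ is near or far according as $\sigma^{-1}\tau$ is. There are at most $n^{n/\log n}=e^n$ near permutations. Put
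\[
\eta=\exp(-n^{1/3}),\qquad d_0=\exp(n^{1/4}),\qquad\theta=\exp(-n^{1/5}).
\]
A far $\pi$ has $\kappa(\pi)\ge1/(32\log^2n)$. So \eqref{eq:phi} and \eqref{eq:msp} give, for far $\pi$,
\begin{equation}\label{eq:far}
|\phi(\pi)|\le\eta,\qquad\text{and}\qquad|\chi_\mu(\pi)|\le\theta d_\mu\quad\text{whenever } d_\mu>d_0 .
\end{equation}
Write the Gram matrix of $(u_\sigma)_{\sigma\in T}$ as $G_T^{\rm near}+G_T^{\rm far}$, according to the type of each pair. The diagonal belongs to the near part.

\emph{The near part.} We claim that w.h.p.
\begin{equation}\label{eq:near}
G^{\rm near}_{S\cup\{\tau\}}\succeq I/n\qquad\text{for all }\tau\in S_n .
\end{equation}
Write $\alpha=N^{-\beta_n}$, so that $\eps\le\beta_n\le1$. It suffices to prove the claim along subsequences on which $\beta_n$ tends to a limit $\beta$. Let $\ell=\lfloor1/\beta\rfloor$. The probability that some permutation is near to $\ell+1$ elements of $S$ is at most
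\[
N(e^n\alpha)^{\ell+1}=N^{1-(\ell+1)\beta+o(1)}=o(1).
\]
Outside this event, each element of $S\cup\{\tau\}$ is near to at most $\ell$ others, because an element of $S$ is near to itself. The off-diagonal absolute row sums in \eqref{eq:near} are then at most $\ell\phi_*$.

If $\beta>1/2$, then $\ell=1$, and \eqref{eq:phi} gives $\phi_*\le\exp(-1/(64\sqrt n\log n))\le1-1/n$. If $\beta\le1/2$, then $R\ge\alpha N$ and Lemma~\ref{lem:aux} give $\ell\phi_*\le\beta+o(1)\le1-1/n$. In both cases diagonal dominance proves \eqref{eq:near}.

Property P2 follows, since for $|T|\le n^{5/4}$ the far part on $T\cup\{\tau\}$ has norm at most $(n^{5/4}+1)\eta<1/n$.

\emph{P1 for large sets.} By \eqref{eq:far}, $\E\phi^4\le\eta^2/R+e^n/N$. Lemma~\ref{lem:iso} with $q=2$ bounds the expected rank deficiency of the $K$ draws by
\[
CK(\eta^2+e^nN^{-\eps})\le2CK\eta^2 .
\]
So $\nu(S)\le\eta K$ w.h.p. Since $\nu$ is monotone, P1 holds for all $T$ with $|T|\ge n^2\eta K$.

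\emph{P1 for small sets.} Let $h(\pi)=\phi(\pi)^2$ for far $\pi$, and $h(\pi)=0$ otherwise. Let $T\subseteq S$. By \eqref{eq:near}, each unit vector $v$ in the kernel of the Gram matrix of $T$ satisfies $\|G_T^{\rm far}v\|=\|G_T^{\rm near}v\|\ge1/n$. Summing squares over an orthonormal basis of the kernel gives
\begin{equation}\label{eq:frob}
\nu(T)\le n^2\|G_T^{\rm far}\|_F^2=n^2\sum_{\sigma,\tau\in T}h(\sigma^{-1}\tau).
\end{equation}

Expand the class function $h$ as $\sum_\mu c_\mu d_\mu\chi_\mu$, over all partitions $\mu$ of $n$, with $c_\mu=\E[h\chi_\mu]/d_\mu$. Since $\E h\le1/R$, we have $|c_\mu|\le1/R$. By \eqref{eq:far}, $|c_\mu|\le\theta/R$ when $d_\mu>d_0$. Write $h=h_0+h_1$, where $h_0$ collects the terms with $d_\mu\le d_0$. Then
\[
\|h_0\|_\infty\le\frac1R\sum_{d_\mu\le d_0}d_\mu^2\le\frac{3d_0^3}R .
\]

Let $H$ be the $N\times N$ matrix with entries $h_1(\sigma^{-1}\tau)$. Denote its largest absolute entry by $\|H\|_{\max}$ and its largest column length by $\|H\|_{\rm col}$. The matrices $\big(d_\mu\chi_\mu(\sigma^{-1}\tau)/N\big)$ are mutually orthogonal projections. Consequently
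\[
\|H\|\le\frac{N\theta}R,\qquad\|H\|_{\rm col}^2\le N\,\E h^2\le\frac{N\eta^2}R,\qquad\|H\|_{\max}\le\eta^2+\frac{3d_0^3}R\le\eta .
\]
Tropp's theorem on random principal submatrices \cite[Theorem 1.1]{TrB} implies, for any real symmetric $N\times N$ matrix $H$ and an absolute constant $C$, that the submatrix indexed by $S$ satisfies
\[
\E\|H_S\|\le C\big(\|H\|_{\max}\log N+\|H\|_{\rm col}\sqrt{\alpha\log N}+\alpha\|H\|\big).
\]
Since $\alpha\le R/N$, the right side is $O(\theta)$. So $\|H_S\|\le\sqrt\theta$ w.h.p. On this event, every $T\subseteq S$ with $|T|\le n^2\eta K$ satisfies
\[
\sum_{\sigma,\tau\in T}h(\sigma^{-1}\tau)\le\frac{3d_0^3|T|^2}R+\sqrt\theta\,|T|\le\big(3n^2\eta d_0^3+\sqrt\theta\big)|T|\le\frac{|T|}{n^4}.
\]
Together with \eqref{eq:frob}, this gives P1 and completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:alg}}

Let $V=V(\supp f)$. We show that Step 1 finds $V$ and that Step 2 produces every $\sigma_k$.

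\emph{Step 1 finds the span.} Condition on the $\sigma_k$. By Cramer's rule and Hadamard's inequality, $V^\perp$ has a basis of integer vectors $z$ with $\|z\|\le L^L$. These satisfy $|\ip z{\tilde y}|\le\|z\|_1$, so their lattice vectors have length at most $L^{L+2}$. By \cite[Proposition 1.12]{LLL}, if a lattice of rank $L$ contains $k$ independent vectors of length at most $\ell$, then the first $k$ vectors of a reduced basis have length at most $2^{(L-1)/2}\ell$. So Step 1 collects at least $\dim V^\perp$ independent vectors.

Each collected $z$ satisfies $\|z\|\le\Gamma$ and $|\ip zy|\le(1+\sqrt L)\Gamma/W$. For a fixed integer vector $z\notin V^\perp$, the number $\ip zy$ is a nonzero integer combination of the values of $f$, and so has density at most $1/(b-a)$. The probability that any such $z$ is collected is therefore at most
\[
(2\Gamma+1)^L\,\frac{2(1+\sqrt L)\Gamma}{(b-a)W}=2^{O(L^2\log L)-L^3}=o(1).
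\]
Thus $\Pi$ is the projection onto $V$ w.h.p. Part (a) now follows from Theorem~\ref{thm:main}.

For part (b), put $d=d_\lambda$ and $B=(jm+1)^m$. A standard tableau of shape $\lambda$ can begin its first row with $1,\dots,m$ and have any $m$ of the other numbers in its lower rows. Hence
\begin{equation}\label{eq:dim}
\Big(\frac n{2m}\Big)^m\le\binom{n-m}m\le d\le D\le n^m .
\end{equation}
Since $m\le n^{\delta/100}$, this gives $d\ge D/B$ and $B\le D^{\delta/20}$. In particular $K\le\min\{R/2,\sqrt N\}$, so the support is rigid w.h.p. It remains to show that every $\sigma_k$ is a candidate.

\emph{The diagonal of $\Pi$ is small.} We claim that w.h.p.
\begin{equation}\label{eq:lev}
\max_e\Pi_{ee}\le4BD^{-\delta}.
\end{equation}
The diagonal can only grow with $V$, so for this claim we take $K=\lfloor D^{2-\delta}\rfloor$.

The moment $\E\chi_\lambda^j$ is the dimension of the space of invariants of $\rho_\lambda^{\otimes j}$. It is at most the corresponding dimension for $M^{\otimes j}$, which is the number of orbits on $j$-tuples of tabloids. Each orbit has a member in which all elements outside the first blocks lie in $\{1,\dots,jm\}$. So $\E\chi_\lambda^j\le B^j$, and
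\[
\iota:=\E\max_k\sum_{l\ne k}\frac{\chi_\lambda(\sigma_k^{-1}\sigma_l)^2}{d^2}\le\frac{K(K^2B^j)^{2/j}}{d^2}\le D^{-\delta+8/j}B^4\le D^{-\delta/2}.
\]

We use the following form of \cite[Theorem 5.62]{Ver}. Let $v_1,\dots,v_K$ be independent unit vectors in dimension $p\ge K$, with $\E v_kv_k^\top=I/p$. If $\iota=\E\max_k\sum_{l\ne k}\ip{v_k}{v_l}^2\le1/\log K$, then their Gram matrix $G$ satisfies $\E\|G-I\|\le C\sqrt{\iota\log K}$. Applied to $v_k=\rho_\lambda(\sigma_k)/\sqrt d$, this shows that $\big(\chi_\lambda(\sigma_k^{-1}\sigma_l)\big)_{k,l}\succeq(d/2)I$ w.h.p.

Let $A$ be the $L\times K$ matrix with columns $M(\sigma_k)$. The function $\tr M-\chi_\lambda$ is a character, hence a positive semidefinite kernel, so $A^\top A\succeq(d/2)I$. The number of ones in a row of $A$ is binomial with mean $K/D\ge\sqrt D/2$. By the Chernoff bound, w.h.p.\ every row has at most $2K/D$ ones. Since $\Pi=A(A^\top A)^{-1}A^\top$, we obtain $\Pi_{ee}\le4K/(dD)$, which proves \eqref{eq:lev}.

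\emph{Leaving one permutation out.} Return to any $K\le D^{2-\delta}$ and fix $k$. Let $x=M(\sigma_k)$, and let $\Pi'$ be the projection onto the span of the other sampled matrices. Then $\Pi'$ is independent of $x$, and it satisfies \eqref{eq:lev} whenever $\Pi$ does. Condition on a value of $\Pi'$ that satisfies \eqref{eq:lev}, and put
\[
Z_e=\sum_{e'}|\Pi'_{ee'}|\,x_{e'} .
\]

Let $J$ be a set of at most $jm$ elements. Given the values of $\sigma_k$ on $J$, the conditional mean of $x$ is a permutation matrix times the average of $M$ over the pointwise stabilizer of $J$. This average is an orthogonal projection. Its rank is the number of orbits of the stabilizer on tabloids, which is at most $(|J|+1)^m\le B$. So the conditional mean of $x$, as a vector, has length at most $\sqrt B$. Since $\sum_{e'}(\Pi'_{ee'})^2=\Pi'_{ee}$, Cauchy--Schwarz gives
\[
\E\big[Z_e\,\big|\,\sigma_k|_J\big]\le2BD^{-\delta/2}\le2D^{-9\delta/20}.
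\]

For $i<j$, the power $Z_e^i$ is a non-negative combination of monomials $x_{e_1}\cdots x_{e_i}$, and each monomial is determined by $\sigma_k$ on such a set $J$. Hence $\E Z_e^{i+1}\le2D^{-9\delta/20}\,\E Z_e^i$. Markov's inequality for the $j$th moment now gives
\[
\Pr(Z_e>D^{-\delta/4})\le2^jD^{-\delta j/5}\le2^jD^{-20}.
\]
There are at most $D^4$ pairs $(k,e)$, so w.h.p.\ $Z_e\le D^{-\delta/4}$ for all of them.

\emph{Step 2 finds the support.} On this event, the vector $w=x-\Pi'x$ satisfies $\|w-x\|_\infty\le D^{-\delta/4}$ and $\|w\|^2=\ip wx=(1+o(1))D$. We have $\Pi=\Pi'+ww^\top/\|w\|^2$. So, uniformly over all $e$ and all $e'$ with $x_{e'}=1$,
\[
D\,\Pi_{ee'}=D\,\Pi'_{ee'}+x_e+o(1).
\]
The average of $D|\Pi'_{ee'}|$ over these $D$ positions $e'$ is $Z_e$. It therefore exceeds $1/4$ for at most a fraction $4D^{-\delta/4}$ of them. For all the others, $D\,\Pi_{ee'}>1/2$ exactly when $x_e=1$.

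Choose $e_1,\dots,e_j$ independently and uniformly among the ones of $x$. The vector $X$ of Step 2 then differs from $x$ with probability at most
\[
D^2\,2^j(4D^{-\delta/4})^{j/2}\le4^jD^{-10}<1 .
\]
So some tuple produces $x$, and $\sigma_k$ is a candidate. This completes the proof of Theorem~\ref{thm:alg}.

\section{Proof of Theorem \ref{thm:conv}: Limitation on Recovery}\label{sec:pconv}

Condition on the $\sigma_k$ and on the internal randomness of the estimator. Suppose $S=\supp f$ has more than $R$ elements. Then there is a nonzero $c\in\RR^S$ with $\sum_\sigma c_\sigma M(\sigma)=0$. The data are constant along each line in $\RR^S$ parallel to $c$, so the estimator is correct at no more than one point of each such line. By Fubini's theorem, it is correct only on a set of Lebesgue measure zero. The vector of values of $f$ has a density, so the conditional probability of success is zero. This proves the first claim.

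Among $k$ draws, the expected number of repeats is at most $k^2/N$. If $R=o(N)$ and $k=\lceil(1+\eps)R\rceil$, this is $o(R)$. If $R=o(\sqrt N)$ and $k=R+1$, it is $o(1)$. In both cases Markov's inequality gives $|\supp f|>R$ w.h.p.

\section{Conclusion}\label{sec:conc}

For a random function with generic values, the number of rankings that can be recovered from $\lambda$-partial information is asymptotically the rank $R_\lambda$, provided $R_\lambda\le(n!)^{1-\eps}$. For marginals of fixed order, this is of order $D_\lambda^2$, and sparsity $D_\lambda^{2-\delta}$ can be recovered in polynomial time.

Three questions remain open. When $R_\lambda=(n!)^{1-o(1)}$, we obtain the exponent of the threshold but not its asymptotic value. We do not know whether sparsity $(1-\eps)R_\lambda$ can be reached in polynomial time from low-order marginals. Finally, our guarantees, like those of \cite{JS}, need exact or very precise data, and they say nothing about the threshold under sampling noise.

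\appendix[Proof of Auxiliary Lemma]

We prove Lemma~\ref{lem:aux}. The function $\phi$ is an average of the ratios $\chi_\mu/d_\mu$ with weights $d_\mu^2/R$. There are at most $2^n$ partitions of $n$, so those with $d_\mu^2<Re^{-n}$ have total weight $o(1)$. If the lemma fails, there are therefore $c>0$ and a sequence of pairs $(\mu,\pi)$, with $\pi\ne\mathrm{id}$, such that
\begin{equation}\label{eq:contra}
d_\mu^2\ge N^{1-\beta-o(1)},\qquad|\chi_\mu(\pi)|/d_\mu\ge\beta^2+c .
\end{equation}
Here $\log d_\mu=\Omega(n\log n)$, so \eqref{eq:msp} forces $|\pi|$ to be bounded. Pass to a subsequence on which the nontrivial cycles of $\pi$ have fixed lengths $k_1,\dots,k_s\ge2$, and on which $\mu_i/n\to a_i$ and $\mu'_i/n\to b_i$ for each $i$. Here $\mu_i'$ is the length of the $i$th column of $\mu$. The theorem of Vershik and Kerov \cite{VK} states that, under these conditions,
\begin{equation}\label{eq:vk}
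\frac{\chi_\mu(\pi)}{d_\mu}\longrightarrow\prod_{l=1}^s\Big(\sum_ia_i^{k_l}+(-1)^{k_l-1}\sum_ib_i^{k_l}\Big).
\end{equation}

Fix $t$, and let $n_t$ count the boxes of $\mu$ in its first $t$ rows or first $t$ columns. Then $n_t/n\to\sum_{i\le t}(a_i+b_i)$. In a standard tableau, label each number by its row if it lies in the first $t$ rows, otherwise by its column if it lies in the first $t$ columns, and otherwise by a blank. The tableau is determined by these labels and by a standard tableau on the remaining Young diagram of $n-n_t$ boxes. That diagram has at most $\sqrt{(n-n_t)!}$ standard tableaux. Hence
\[
d_\mu^2\le(2t+1)^{2n}(n-n_t)!\le N^{1-\sum_{i\le t}(a_i+b_i)+o(1)} .
\]
Comparing with \eqref{eq:contra} and letting $t\to\infty$ gives $\sum_i(a_i+b_i)\le\beta$. Every factor in \eqref{eq:vk} then has absolute value at most $\beta^2<1$. This contradicts \eqref{eq:contra} and proves the lemma.

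\end{document}
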